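\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{\indent\bf Theorem}[section]
\newtheorem{lem}[thm]{\indent\bf Lemma}
\newtheorem{prop}[thm]{\indent\bf Proposition}
\theoremstyle{definition}
\newtheorem{rem}{\indent\it Remark}[section]
\numberwithin{equation}{section}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\sn{\operatorname{sn}}
\def\z{\mathfrak{z}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\e{\mathbf{e}}
\def\Oa{\Omega_{\mathbf{a}}}
\def\Ob{\Omega_{\mathbf{b}}}
\def\Ea{\mathcal{E}_{\mathbf{a}}}
\def\Eb{\mathcal{E}_{\mathbf{b}}}
\def\ti{\theta_{\infty}}
\allowdisplaybreaks

\begin{document}
\title[Elliptic asymptotics for Painlev\'e V]{A short proof of the elliptic
asymptotics for the fifth Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimomura showed that, in strips along generic rays, a general fifth Painlev\'e
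transcendent is asymptotically given by the Jacobi $\sn$-function, with a phase
shift determined by the monodromy data. We give a short proof of this theorem,
which yields the error bound $O(x^{-1})$ directly. The monodromy is calculated
only at points where the transcendent equals $-1$, by three Wronskians along
explicit paths. No Stokes graph, Airy function or $\vartheta$-function is needed.
The proof also shows that the published phase shift must be corrected by a
half-period.
\end{abstract}
\maketitle

\section{Introduction}\label{sc1}

Let $\theta_0,\theta_1,\ti\in\mathbb{C}$. Every solution of the fifth Painlev\'e
equation
\begin{align*}
\tag*{(P$_\mathrm{V}$)}
y''={}&\Bigl(\frac1{2y}+\frac1{y-1}\Bigr)(y')^2-\frac{y'}x
+(1-\theta_0-\theta_1)\frac yx-\frac{y(y+1)}{2(y-1)}\\
&+\frac{(y-1)^2}{8x^2}\Bigl((\theta_0-\theta_1+\ti)^2y
-\frac{(\theta_0-\theta_1-\ti)^2}{y}\Bigr)
\end{align*}
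is meromorphic in the half-plane $\re x>0$. Its behaviour as $x\to+\infty$ was
related to monodromy data by Andreev and Kitaev \cite{AK}. In generic directions
one expects elliptic behaviour, as found by Boutroux \cite{Bou} for the first
Painlev\'e equation; see \cite{K2}, \cite{FIKN} for the isomonodromy approach to
such results, and Joshi and Liu \cite{JL} for a direct study that includes
(P$_\mathrm{V}$). The elliptic representation for (P$_\mathrm{V}$) in terms of
monodromy data is due to Shimomura \cite[Theorem 2.1]{S}. His proof matches WKB
and Airy solutions along a Stokes graph, and inverts the resulting integrals of
the third kind by $\vartheta$-functions. In \cite{S2} he improved the error to
$O(x^{-1})$ by a further argument starting from that theorem. We know of no
other proof.

In this paper we give a much shorter one. Like \cite{S}, it uses the linear system
\begin{gather}\label{lin}
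\frac{d\Xi}{d\xi}=\Bigl(\frac x2\sigma_3+\frac{\mathcal{A}_0}{\xi}
+\frac{\mathcal{A}_1}{\xi-1}\Bigr)\Xi,\qquad
\mathcal{A}_0=\begin{pmatrix}\z+\theta_0/2&-u(\z+\theta_0)\\
\z/u&-\z-\theta_0/2\end{pmatrix},\\ \notag
\mathcal{A}_1=\begin{pmatrix}-\z-(\theta_0+\ti)/2&uy(\z+\theta_-)\\
-(\z+\theta_+)/(uy)&\z+(\theta_0+\ti)/2\end{pmatrix},\qquad
\theta_\pm=\frac{\theta_0\pm\theta_1+\ti}2 .
\end{gather}
By Jimbo and Miwa \cite[Appendix C]{JM} (see also \cite{AK}), its monodromy data
are constant along every solution of
\begin{equation}\label{def}
\begin{split}
xy'&=xy-2\z(y-1)^2-(y-1)(\theta_-y-\theta_0-\theta_+),\\
x\z'&=y\z(\z+\theta_-)-y^{-1}(\z+\theta_0)(\z+\theta_+),\\
xu'/u&=-2\z-\theta_0+y(\z+\theta_-)+y^{-1}(\z+\theta_+),
\end{split}
\end{equation}
and elimination of $\z$ from \eqref{def} gives (P$_\mathrm{V}$).

The idea is to study \eqref{lin} only when $y=-1$. Its leading part is then
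diagonalised by an elementary matrix. The required monodromy entries are
Wronskians of recessive solutions, continued along a straight line and along two
hairpins which stay away from the turning points. This locates a lattice of points
where $y=-1$, together with the values of $y'$ there. Every point of the strip is
at a bounded distance from this lattice, so Gronwall's inequality does the rest.

Several ingredients come from earlier work. Its and Novokshenov \cite{IN},
Masoero \cite{M}, and Masoero and De Benedetti \cite{MB} located poles of other
Painlev\'e transcendents by studying the linear problem at the poles. A related
reduction of \eqref{lin} to the confluent Heun equation is in \cite{XXZ}. The
evaluation of Wronskians of recessive solutions along paths avoiding turning
points is used by Gaiotto, Moore and Neitzke \cite{GMN}, and rests on the
classical estimate along progressive paths \cite{O}. The use of Brouwer's theorem
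is taken from Kitaev's justification scheme \cite{K1}. Our function $q$ in
Subsection \ref{ssc5.2} is a variant of the Lagrangian of \cite[Section 7]{S}.

The theorem is stated in Section \ref{sc2}. Its phase shift differs by a
half-period from the one printed in \cite{S}, as explained in Remarks
\ref{rem2.1} and \ref{rem4.1}. Section \ref{sc3} prepares the linear system,
Section \ref{sc4} calculates its monodromy, and Section \ref{sc5} proves the
theorem. Section \ref{sc6}, which is independent of Sections
\ref{sc3}--\ref{sc5}, solves the Boutroux equations. No result of \cite{S} or
\cite{S2} is used in the proofs.

Our notation is as follows:
\par(1) $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and
$\e_1,\e_2$ are the columns of $I$;
\par(2) $f\ll g$ means $f=O(|g|)$.

\section{Main result}\label{sc2}

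For $|\arg x|<\pi/2$, system \eqref{lin} has a unique solution such that
\begin{equation}\label{can}
\Xi(\xi)=(I+O(\xi^{-1}))\exp\bigl(\tfrac12(x\xi-\ti\log\xi)\sigma_3\bigr)
\end{equation}
as $\xi\to\infty$ in closed subsectors of $|\arg(x\xi)-\pi/2|<\pi$. It depends
holomorphically on the parameters. Continue it over the half-plane $\im\xi>0$,
which contains the ray $\arg(x\xi)=\pi/2$. For $\nu=0,1$, one anticlockwise turn
around $\xi=\nu$, starting from this half-plane, changes $\Xi$ into $\Xi M^\nu$.
The matrices $M^\nu=(m^\nu_{ij})$ satisfy
\begin{equation}\label{rel}
\det M^\nu=1,\quad \operatorname{tr}M^\nu=2\cos\pi\theta_\nu,\quad
m^0_{11}m^1_{11}+m^0_{21}m^1_{12}=e^{-\pi i\ti}
\end{equation}
\cite[Section 2]{AK}. Replacing $u$ by $c^2u$ conjugates both by $c^{\sigma_3}$.
We say that $y(x)$ is \emph{labelled with} $(M^0,M^1)$ if it belongs to a solution
$(y,\z,u)$ of \eqref{def} having these data, up to such a conjugation. These are
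the conventions of \cite{S}.

Consider the curve $w^2=(1-z^2)(A-z^2)$ with cuts $[-1,-A^{1/2}]$ and
$[A^{1/2},1]$, where $\re A^{1/2}\ge0$, and $w\sim-z^2$ at infinity on the upper
sheet. The cycle $\mathbf a$ runs from $-A^{1/2}$ to $A^{1/2}$ on the upper sheet
and returns on the lower one. The cycle $\mathbf b$ encircles the left cut
anticlockwise on the upper sheet. For $\mathbf c=\mathbf a,\mathbf b$ put
$$
\Omega_{\mathbf c}(A)=\int_{\mathbf c}\frac{dz}w,\qquad
\mathcal E_{\mathbf c}(A)=\int_{\mathbf c}\frac{A-z^2}{w}\,dz
=\int_{\mathbf c}\sqrt{\frac{A-z^2}{1-z^2}}\,dz ,
$$
and, with principal square roots,
$$
K(A)=\int_0^{\pi/2}\frac{d\tau}{\sqrt{1-A\sin^2\tau}},\qquad
G(A)=A\int_0^{\pi/2}\frac{\cos^2\tau\,d\tau}{\sqrt{1-A\sin^2\tau}} .
$$
The substitutions $z^2=A\sin^2\tau$ and $z^2=1-(1-A)\sin^2\tau$ give
\begin{equation}\label{per}
\begin{aligned}
\Oa(A)&=4K(A),&\qquad \Ob(A)&=2iK(1-A),\\
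\Ea(A)&=4G(A),& \Eb(A)&=-2iG(1-A)
\end{aligned}
\end{equation}
for $0<A<1$, and hence for all $A\notin(-\infty,0]\cup[1,\infty)$. For such $A$
the ratio $\Ob(A)/\Oa(A)$ is not real, and
\begin{equation}\label{leg}
\mathcal E_{\mathbf c}'(A)=\tfrac12\Omega_{\mathbf c}(A),\qquad
\Ea(A)\Ob(A)-\Eb(A)\Oa(A)=4\pi i .
\end{equation}
The second formula is Legendre's relation \cite[Chapter 22]{WW}, because
$G=E-(1-A)K$, where $E$ is the complete integral of the second kind.

Fix $\phi$ with $0<|\phi|<\pi/2$, and let $\epsilon=\pm1$ be its sign. By
Proposition \ref{prop6.1} the Boutroux equations
\begin{equation}\label{BE}
\re e^{i\phi}\Ea(A)=\re e^{i\phi}\Eb(A)=0
\end{equation}
have exactly one solution $A_\phi$, and
\begin{equation}\label{loc}
0<\re A_\phi<1,\qquad \epsilon\,\im A_\phi>0 .
\end{equation}
Periods written without an argument are taken at $A=A_\phi$. Finally set
$$
\n=e^{\pi i\ti}m^0_{21}m^1_{12},\qquad
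\m=\begin{cases}e^{\pi i\ti/2}m^0_{11}&\text{if }\phi<0,\\
e^{-\pi i\ti/2}(m^1_{11})^{-1}&\text{if }\phi>0.\end{cases}
$$

\begin{thm}\label{thm2.1}
Let $0<|\phi|<\pi/2$, and let $y(x)$ be labelled with $(M^0,M^1)$. Suppose that
$m^0_{11}m^0_{21}m^1_{12}\ne0$ if $\phi<0$, and that
$m^1_{11}m^0_{21}m^1_{12}\ne0$ if $\phi>0$. Put
\begin{equation}\label{x0}
x_0\equiv\frac{-1}{\pi i}\bigl(\Ob\log\n+\Oa\log\m\bigr)
\mod 2\Oa\mathbb Z+2\Ob\mathbb Z
\end{equation}
and $\mathcal P_0=x_0+\Oa\mathbb Z+\Ob(2\mathbb Z+1)$. Then for any
$\kappa_0,\delta_0>0$ there is $t_\infty$ such that
\begin{equation}\label{main}
\frac{y(x)+1}{y(x)-1}=A_\phi^{1/2}\sn\bigl((x-x_0)/2;A_\phi^{1/2}\bigr)+O(x^{-1})
\end{equation}
uniformly in the cheese-like strip
$$
S(\phi,t_\infty,\kappa_0,\delta_0)=\{x=e^{i\phi}t\mid \re t>t_\infty,\
|\im t|<\kappa_0,\ \operatorname{dist}(x,\mathcal P_0)\ge\delta_0\}.
$$
In this strip we also have
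\begin{equation}\label{main2}
\frac{y(x)+1}{y(x)-1}=A_\phi^{1/2}\sn\bigl((x-x_0)/2+\Delta(x);A_\phi^{1/2}\bigr),
\qquad\Delta(x)=O(x^{-1/2}).
\end{equation}
\end{thm}

\begin{rem}\label{rem2.1}
The hypotheses are those of \cite[Theorem 2.1]{S}, and \eqref{main2} is its
conclusion with $\delta=1/2$, except for one constant. The phase shift printed in
\cite{S}, and quoted in \cite{S2}, \cite{S3}, is \eqref{x0} minus $\Oa+\Ob$. This
amounts to changing the signs of $\n$ and $\m$, and it turns $A_\phi^{1/2}\sn$
into $-1/\sn$. The two versions therefore cannot both hold, and our proof shows
that the term $-\Oa-\Ob$ must be deleted. Two independent checks are given in
Remark \ref{rem4.1}.
\end{rem}

\section{Basic facts}\label{sc3}

\subsection{Uniqueness for the inverse problem}\label{ssc3.1}
The following fact is standard (cf.~\cite[Section 2]{AK}, \cite[Section 3]{S}).
We include the usual proof.

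\begin{lem}\label{lem3.1}
Suppose that two systems \eqref{lin}, with the same $x$ and with parameters
$(y,\z,u)$ and $(\tilde y,\tilde\z,\tilde u)$, have the same finite non-zero
values of $\n$ and $\m$. If $\tilde\z(\tilde\z+\theta_+)\ne0$, then $y=\tilde y$.
\end{lem}

\begin{proof}
Rescale $u$ so that the entries $m^0_{21}$ agree. Then $\n$, $\m$ and \eqref{rel}
determine all other entries. Hence the systems have the same $M^0$ and $M^1$, and
neither matrix is scalar.

Choose $\theta=\pm\theta_0$ with $\re\theta\ge0$. Near $\xi=0$ we have
$\Xi=H(\xi)\xi^{\theta\sigma_3/2}\xi^NC$, with $H$ holomorphic and invertible and
$C$ constant. Here $N=0$ if $\theta\notin\mathbb Z$. If $\theta\in\mathbb Z$, we
may take $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, since
$M^0$ is not scalar. Write $\tilde\Xi$ in the same way. The matrix
$\tilde CC^{-1}$ commutes with $e^{\pi i\theta\sigma_3}e^{2\pi iN}$, so it is
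diagonal in the first case and of the form $aI+bN$ in the second. In both cases
$\tilde\Xi\Xi^{-1}$ is holomorphic at $\xi=0$, and similarly at $\xi=1$.

Thus $\tilde\Xi\Xi^{-1}$ is entire. It is of exponential type by \eqref{lin}, and
by \eqref{can} it tends to $I$ outside an arbitrarily narrow sector. The theorems
of Phragm\'en--Lindel\"of and Liouville give $\tilde\Xi=\Xi$. The first columns of
$\mathcal A_0$ and $\mathcal A_1$ now yield $\z=\tilde\z$, $u=\tilde u$ and
$y=\tilde y$.
\end{proof}

\subsection{The linear system at $y=-1$}\label{ssc3.2}
Until the end of Section \ref{sc4}, $x$ and $A$ are independent parameters with
\begin{equation}\label{range}
|A-A_\phi|\le\eta,\qquad|\arg x-\phi|\le\eta,\qquad|x|\ge1/\eta,
\end{equation}
where $\eta>0$ is sufficiently small. In particular $A$ satisfies \eqref{loc}.
All estimates are uniform in \eqref{range}. Write $k=A^{1/2}$, and take
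\begin{equation}\label{init}
y=-1,\qquad\z=\frac{(k-1)x}8-\frac{\theta_0}2-\frac{\ti}4,\qquad u=1 .
\end{equation}
With $z=2\xi-1$ and $N_\pm=\sigma_3(I\pm\sigma_1)$, system \eqref{lin} reads
$$
\frac{d\Xi}{dz}=\Bigl(\frac{x(z+k)-2\ti}{8(z+1)}N_-+\frac{x(z-k)-2\ti}{8(z-1)}N_+
+\frac12\Bigl(\frac{\theta_1}{z-1}-\frac{\theta_0}{z+1}\Bigr)\sigma_1\Bigr)\Xi .
$$
Define $f$, $\gamma$ and $T$, with branches to be specified later, by
$$
f^2=\frac{z^2-A}{z^2-1},\qquad
\gamma^2=\frac{z+k}{(z+1)f}=\frac{(z-1)f}{z-k},\qquad
T=\gamma^{\sigma_1}=\exp(\sigma_1\log\gamma).
$$
Then $\det T=1$ and $T^{-1}N_\pm T=\gamma^{\pm2}N_\pm$. Hence $\Xi=TW$ gives
\begin{gather}\label{diag}
\frac{dW}{dz}=(\mu\sigma_3+B)W,\qquad \mu=\frac{xf}4+r,\qquad
r=-\frac{\ti zf}{2(z^2-A)},\\ \notag
B=\Bigl(\frac{\theta_1}{2(z-1)}-\frac{\theta_0}{2(z+1)}
-\frac{\gamma_z}{\gamma}\Bigr)\sigma_1-\frac{\ti kf}{2(z^2-A)}\sigma_3\sigma_1 .
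\end{gather}
The matrix $B$ is off-diagonal. Both $B$ and $r$ are independent of $x$, and each
of their branches is holomorphic and vanishes at $z=\infty$.

\subsection{WKB solutions along monotone paths}\label{ssc3.3}
Consider a fixed piecewise smooth path which begins and ends with half-lines and
avoids $\pm1$ and $\pm A_\phi^{1/2}$. Let $f$ and $\gamma$ be continued along it.
We call the path \emph{increasing} if, for $A=A_\phi$ and some $c>0$,
$$
\re(e^{i\phi}f\,dz)\ge c|dz|
$$
along it, and \emph{decreasing} if this holds with $-f$ in place of $f$.

\begin{prop}\label{prop3.2}
Let $J$ be a primitive of $\mu$ along an increasing path. There is a unique vector
solution of \eqref{lin} of the form $e^JT(\e_1+o(1))$ at the initial end, and
along the whole path it equals
$$
e^{J}T(\e_1+O(x^{-1})).
$$
On a decreasing path the same holds with $e^{-J}$ and $\e_2$ in place of $e^J$
and $\e_1$.
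\end{prop}

\begin{proof}
On the path $r$ is bounded, and $f$ is continuous in $A$ uniformly in $z$. So
$\re(\mu\,dz)\ge|dz|$ if $\eta$ is small. Put $X=-2f^{-1}\sigma_3B$, so that
$\frac14f[\sigma_3,X]=-B$. The substitution $W=e^J(I+X/x)Z$ takes \eqref{diag} to
$$
Z_z=\bigl(\mu(\sigma_3-I)+x^{-1}B_1\bigr)Z,\qquad
B_1=(I+X/x)^{-1}(BX+r[\sigma_3,X]-X_z),
$$
and $B_1\ll(1+|z|)^{-2}$. Consider the equation
$$
Z(z)=\e_1+\frac1x\int^z\begin{pmatrix}1&0\\0&e^{2J(\zeta)-2J(z)}\end{pmatrix}
B_1(\zeta)Z(\zeta)\,d\zeta ,
$$
where the integral starts at the initial end. Since $\re J$ increases, the
integral operator has norm $O(x^{-1})$ on bounded continuous functions. Hence
there is a solution $Z=\e_1+O(x^{-1})$, and it tends to $\e_1$ at the initial end.

Two solutions of the stated form tend to zero at that end, so their constant
Wronskian vanishes. They are thus proportional, and hence equal. For a decreasing
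path, exchange the two components.
\end{proof}

\section{Monodromy data at $y=-1$}\label{sc4}

\begin{prop}\label{prop4.1}
For system \eqref{lin} with \eqref{range} and \eqref{init},
\begin{equation}\label{mon}
\n=e^{-x\Ea(A)/4}(1+O(x^{-1})),\qquad \m=e^{x\Eb(A)/4}(1+O(x^{-1})).
\end{equation}
\end{prop}

The proof occupies this section.

\subsection{Branches}\label{ssc4.1}
Let $Q$ be the quadrant $\{\re z\ge0,\ \epsilon\,\im z\le0\}$. We have
$f^2\in(-\infty,0]\cup\{\infty\}$ only if $z^2$ lies on the segment $[A,1]$.
Since $\epsilon\,\im A>0$, on $Q\cup(-Q)$ this happens only at $z=\pm1$. On the
rest of $Q\cup(-Q)$ we choose the branch with
\begin{equation}\label{pos}
\re f>0 .
\end{equation}
It is even and tends to $1$ at infinity. In each of the two quadrants choose
$\gamma$ so that $\gamma\to1$ at infinity. Then $\gamma(-z)=1/\gamma(z)$. As
$f(0)=k$, we have $\gamma(0)^2=1$, so the two choices agree at $z=0$.

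Let $J_\pm$ be the primitive of $\mu$ in $\pm Q$ such that
$$
J_\pm(z)=\tfrac12(x\xi-\ti\log\xi)+o(1)\qquad(z\to\infty).
$$
Here $\arg\xi\to-\phi$ as $z\to e^{-i\phi}\infty$, and $\arg\xi\to\pi-\phi$ as
$z\to-e^{-i\phi}\infty$. Because $f$ is even and $r$ is odd, we have for $z\in Q$
\begin{equation}\label{sym}
J_-(-z)-J_+(z)=-\frac x2F(z)-\frac{\pi i\ti}2,\qquad
F(z)=z+\int_\infty^z(f-1)\,dz .
\end{equation}

Write the solution \eqref{can} as $\Xi=(U,V)$, and extend it from the upper
half-plane to the $z$-plane slit along $[-1,1]$ and the negative imaginary axis.
Along half-lines in the directions $-e^{-i\phi}$ and $e^{-i\phi}$, respectively,
$$
U=e^{J_-}T(\e_1+o(1)),\qquad V=e^{-J_+}T(\e_2+o(1)).
$$
So Proposition \ref{prop3.2} describes the continuation of $U$ along an increasing
path coming from $-e^{-i\phi}\infty$, and that of $V$ along a decreasing path
coming from $e^{-i\phi}\infty$.

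\subsection{The straight line}\label{ssc4.2}
The line $z=e^{-i\phi}s$, $s\in\mathbb R$, lies in $Q\cup(-Q)$. By \eqref{pos} it
is increasing, and its reverse is decreasing. Continue $U$ and $V$ along it from
their respective ends to $z=0$. Their Wronskian there is
$e^{J_-(0)-J_+(0)}(1+O(x^{-1}))$.

If $\phi>0$, then $U$ reaches $0$ from above. The solution $V$ reaches it from
below, after a clockwise turn around $z=1$, and has become
$-m^1_{12}U+m^1_{11}V$. So the Wronskian is $m^1_{11}$. If $\phi<0$, then $V$
reaches $0$ from above, while $U$ has turned anticlockwise around $z=-1$ and has
become $m^0_{11}U+m^0_{21}V$. So the Wronskian is $m^0_{11}$. In both cases
\eqref{sym} gives
\begin{equation}\label{mF}
\m=e^{\epsilon xF(0)/2}(1+O(x^{-1})).
\end{equation}

\subsection{The hairpins}\label{ssc4.3}
Put $z=1+e^{-i\phi}s^2$. For real $s$ this point lies in $Q$, and
$$
s^2f^2=e^{i\phi}\,\frac{z^2-A}{z+1}\notin(-\infty,0].
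$$
For $s\ne0$ this follows from \eqref{pos}. For $s=0$ it holds because $\phi$ and
$\arg(1-A)$ have opposite signs. The principal square root $g(s)$ of this function
is therefore even and holomorphic near the real axis. On that axis $\re g>0$, and
$g(s)\sim|s|$ at both ends.

Let $s$ run along the broken line through $-\infty,-1,-i\eta_0,1,+\infty$, with a
fixed small $\eta_0>0$. Along it $\re(g\,ds)\ge c(1+|s|)|ds|$ for some $c>0$. The
point $z$ describes a hairpin $\Gamma$, which comes from infinity along the ray
$1+e^{-i\phi}\mathbb R_+$, turns once anticlockwise around $z=1$, and returns along
the same ray. The branch \eqref{pos} continues along $\Gamma$ as $f=-g/s$, so
$$
e^{i\phi}f\,dz=-2g\,ds .
$$
Thus $\Gamma$ is decreasing.

The function $\mu\,dz/ds$ is even and holomorphic near the real $s$-axis. Hence
$J_+$ returns to the ray as $2J_+(1)-J_+$. Moreover $\gamma$ is $s^{1/2}$ times an
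even holomorphic function without zeros, and $\arg s$ increases by $\pi$. Hence
$\gamma$ returns as $i\gamma$, and $T$ as $iT\sigma_1$. By Proposition
\ref{prop3.2}, at a distant point of the ray,
$$
V=e^{-J_+}T(\e_2+O(x^{-1})),\qquad
m^1_{12}U+m^1_{22}V=ie^{J_+-2J_+(1)}T(\e_1+O(x^{-1})).
$$
Since $\det(U,V)=1$, the Wronskian of these two vectors gives
$$
m^1_{12}=ie^{-2J_+(1)}(1+O(x^{-1})).
$$

The image of $\Gamma$ under $z\mapsto-z$ is increasing and turns anticlockwise
around $z=-1$. Along it $J_-$ returns as $2J_-(-1)-J_-$, and $\gamma$ as
$-i\gamma$. Therefore
$$
U=e^{J_-}T(\e_1+O(x^{-1})),\qquad
m^0_{11}U+m^0_{21}V=-ie^{2J_-(-1)-J_-}T(\e_2+O(x^{-1})),
$$
and $m^0_{21}=-ie^{2J_-(-1)}(1+O(x^{-1}))$. Multiplying the two entries and using
\eqref{sym}, we obtain
\begin{equation}\label{nF}
\n=e^{-xF(1)}(1+O(x^{-1})).
\end{equation}

\subsection{Evaluation of the exponents}\label{ssc4.4}
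Take the integral for $F(1)$ along the real axis and that for $F(0)$ along the
imaginary axis. Both are holomorphic in $A$ for $0<\re A<1$, so it suffices to
evaluate them for $0<A<1$. Then $F(1)$ is real and $F(0)$ is purely imaginary. The
boundary value of $f$ from $Q$ is $|f|$ on $(0,k)$ and $\epsilon i|f|$ on $(k,1)$.
Hence
$$
F(1)-F(0)=\int_0^1f\,dz=G(A)+\epsilon iG(1-A).
$$
By \eqref{per} this means $F(1)=\Ea(A)/4$ and $F(0)=\epsilon\Eb(A)/2$. Together
with \eqref{mF} and \eqref{nF}, this proves Proposition \ref{prop4.1}.
\hfill$\square$

\begin{rem}\label{rem4.1}
The phase shift printed in \cite{S} would require a factor $-1$ in both formulas
\eqref{mon}. The following two comparisons, which are not part of the proof,
support our signs.

(1) In the notation of \cite{S}, at $y=-1$ the ratio $(b_1+ib_2)/(b_1-ib_2)$ is
constant and $c_0=-d_0$, to leading order. The last display of
\cite[Section 4]{S}, combined with \cite[Proposition 5.2]{S}, then gives the
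leading terms of \eqref{mon}. So the discrepancy arises later in
\cite[Section 5]{S}, where, for example, only the squares of $c_0$ and $d_0$ are
evaluated.

(2) Let $\n=e^{2\pi i\beta}$ with $\beta>0$, and let $\m=e^{\pi i\ti/2}m^0_{11}$.
The formula of Andreev and Kitaev \cite{AK} for $x\to+\infty$, as recalled in
\cite[Theorem 2.3]{S3}, says that $(y+1)/(y-1)$ has the leading term
$k\sin\Theta$, where
$$
k=e^{-\pi i/4}(8\beta/x)^{1/2},\qquad
e^{i\Theta}=\m\,e^{ix/2}(2ix)^{-\beta}(\beta/2\pi)^{1/2}\,\Gamma(\beta).
$$
With $A=k^2$ this gives $\n=e^{-\pi xA/4}$. At the points where $e^{i\Theta}=1$,
Stirling's formula for large $\beta$ gives $\m\approx e^{-ix/2}(16e/A)^{ixA/8}$.
For small $A$ we have $\Ea(A)\approx\pi A$ and
$\Eb(A)\approx-2i+\frac i2A\log(16e/A)$. So both expressions formally match
\eqref{mon}, including the signs.
\end{rem}

\section{Proof of Theorem \ref{thm2.1}}\label{sc5}

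From now on $y(x)$, $\n$ and $\m$ are those of the theorem. We write
$\Lambda=x_0+2\Oa\mathbb Z+2\Ob\mathbb Z$.

\subsection{Points where $y=-1$}\label{ssc5.1}

\begin{prop}\label{prop5.1}
Let $\kappa>0$. For every $\rho\in\Lambda$ with $|\im(e^{-i\phi}\rho)|\le\kappa$
and $\re(e^{-i\phi}\rho)$ sufficiently large, there is a point $x_*$ such that
$$
x_*=\rho+O(\rho^{-1}),\qquad y(x_*)=-1,\qquad
y'(x_*)=-A_\phi^{1/2}+O(\rho^{-1}).
$$
\end{prop}

\begin{proof}
Choose the logarithms so that $-\pi i\rho=\Ob\log\n+\Oa\log\m$. By \eqref{leg},
$$
\Ob(4\log\n+\rho\Ea)+\Oa(4\log\m-\rho\Eb)=0 .
$$
Hence there is $c_\rho\in\mathbb C$ with
\begin{equation}\label{crho}
-4\log\n=\rho\Ea+\tfrac12c_\rho\Oa,\qquad
4\log\m=\rho\Eb+\tfrac12c_\rho\Ob .
\end{equation}
The real parts of $\log\n$ and $\log\m$ do not depend on $\rho$, and those of
$\rho\Ea$ and $\rho\Eb$ are bounded by \eqref{BE}. So $\re(c_\rho\Oa)$ and
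$\re(c_\rho\Ob)$ are bounded. As $\Ob/\Oa\notin\mathbb R$, we get $c_\rho\ll1$.

For $(h,l)$ in the bidisc $|h|,|l|\le1$, consider system \eqref{lin} with
\eqref{init} and
$$
x=\rho+h,\qquad A=A_\phi+(c_\rho+l)/\rho .
$$
For large $\rho$ these values satisfy \eqref{range}, and by \eqref{leg}
$$
x\mathcal E_{\mathbf c}(A)=(\rho+h)\mathcal E_{\mathbf c}
+\tfrac12(c_\rho+l)\Omega_{\mathbf c}+O(\rho^{-1})\qquad
(\mathbf c=\mathbf a,\mathbf b).
$$
By Proposition \ref{prop4.1} and \eqref{crho}, this system has the prescribed
values of $\n$ and $\m$ provided that
$$
h\Ea+\tfrac12l\Oa=R_{\mathbf a}(h,l),\qquad
h\Eb+\tfrac12l\Ob=R_{\mathbf b}(h,l),
$$
where $R_{\mathbf a}$ and $R_{\mathbf b}$ are certain continuous functions which
are $O(\rho^{-1})$ on the bidisc. The linear map on the left has determinant
$2\pi i$. Inverting it and applying Brouwer's theorem, we find a solution, and
$h,l\ll\rho^{-1}$.

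Put $x_*=\rho+h$, and let $(\tilde y,\tilde\z,\tilde u)$ be the solution of
\eqref{def} with the initial values \eqref{init} at $x_*$. It is holomorphic near
$x_*$, has the data $\n$ and $\m$, and $\tilde\z$ is large. Lemma \ref{lem3.1}
gives $y=\tilde y$ at generic points near $x_*$, and hence identically. Finally
the first equation of \eqref{def} gives $y'(x_*)=-A^{1/2}+O(\rho^{-1})$.
\end{proof}

\subsection{From the lattice to the strip}\label{ssc5.2}
Set
$$
c_\theta=1-\theta_0-\theta_1,\qquad d_\theta=(\theta_0-\theta_1)\ti,\qquad
e_\theta=(\theta_0-\theta_1)^2+\ti^2,
$$
and define $\psi$ and $q$ by
\begin{equation}\label{q}
\psi=\frac{y+1}{y-1},\qquad
(\psi^2-1)q=(\psi')^2-\frac{2d_\theta\psi+e_\theta}{x^2}.
\end{equation}
Then
\begin{equation}\label{sys}
\begin{split}
\psi''&=\psi q+\frac{\psi(\psi^2-1)}4-\frac{2\psi'+c_\theta(\psi^2-1)}{2x}
+\frac{d_\theta}{x^2},\\
q'&=\frac{\psi\psi'}2-\frac{c_\theta\psi'+2q}x .
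\end{split}
\end{equation}
The first equation is (P$_\mathrm{V}$) written for $\psi$. The second follows by
differentiating \eqref{q} and inserting the first. Thus $\mathbf v=(\psi,\psi',q)$
solves a system
$$
\mathbf v'=P(\mathbf v)+x^{-1}P_1(\mathbf v,x^{-1})
$$
with polynomial $P$ and $P_1$. In particular the zeros and poles of $y$ need no
separate treatment.

The function $\psi_0=A_\phi^{1/2}\sn((x-x_0)/2;A_\phi^{1/2})$ satisfies
$4(\psi_0')^2=(1-\psi_0^2)(A_\phi-\psi_0^2)$. Hence
$$
\mathbf v_0=\bigl(\psi_0,\ \psi_0',\ \tfrac14(\psi_0^2-A_\phi)\bigr)
$$
solves $\mathbf v_0'=P(\mathbf v_0)$. It is doubly periodic with poles on
$\mathcal P_0$, and it equals $(0,\frac12A_\phi^{1/2},-\frac14A_\phi)$ on
$\Lambda$.

We may assume $\delta_0$ so small that the closed $\delta_0$-discs about the
points of $\mathcal P_0$ are disjoint and do not meet $\Lambda$. Let
$x\in S(\phi,t_\infty,\kappa_0,\delta_0)$, and let $\rho$ be a nearest point of
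$\Lambda$. Join $\rho$ to $x$ by a segment, with detours along the boundaries of
these discs. The length of this path is at most a constant $L$ independent of $x$.
Take $x_*$ from Proposition \ref{prop5.1} with $\kappa=\kappa_0+L$, and prefix the
segment $[x_*,\rho]$ to the path.

On the resulting path $\mathbf v_0$ is uniformly bounded. By Proposition
\ref{prop5.1} and \eqref{q}, $\mathbf v(x_*)-\mathbf v_0(x_*)\ll\rho^{-1}$. As
long as $\|\mathbf v-\mathbf v_0\|\le1$, we have
$$
\|(\mathbf v-\mathbf v_0)'\|\ll\|\mathbf v-\mathbf v_0\|+|\rho|^{-1}.
$$
If $t_\infty$ is large, Gronwall's inequality shows that $\mathbf v$ is
holomorphic along the whole path and that $\mathbf v-\mathbf v_0\ll\rho^{-1}$
there. This proves \eqref{main}.

It remains to derive \eqref{main2}. Modulo periods, $v=(x-x_0)/2$ ranges over a
compact set free of poles of $\sn$. Since $\sn$ has order two, near each point
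$v_0$ of this set $\sn v-\sn v_0$ is either a local coordinate or the square of
one. By compactness, any value within $O(x^{-1})$ of $\sn v$ is therefore taken at
a point within $O(x^{-1/2})$ of $v$. This gives \eqref{main2}.
\hfill$\square$

\section{Solution of the Boutroux equations}\label{sc6}

General existence theories for Boutroux curves are given in \cite{Ber} and
\cite{EO}. In our case it is enough to estimate the argument of $G$.

\begin{prop}\label{prop6.1}
For $0<|\phi|<\pi/2$, equations \eqref{BE} have exactly one solution
$A_\phi\in\mathbb C$, and it satisfies \eqref{loc}.
\end{prop}

\begin{proof}
If $A\le1$ and $A\ne0$, then $\Ea(A)=\pm4G(A)$ is real and non-zero. If $A\ge0$
and $A\ne1$, then $\Eb(A)=\pm2iG(1-A)$ is purely imaginary and non-zero. So no
real $A$ solves \eqref{BE}. By \eqref{per} the equations become
\begin{equation}\label{BE2}
\re\bigl(e^{i\phi}G(A)\bigr)=0,\qquad\im\bigl(e^{i\phi}G(1-A)\bigr)=0 ,
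\end{equation}
and they are invariant under $(A,\phi)\mapsto(\overline A,-\phi)$.

\emph{Location.} Let $\im A>0$. The triangle with vertices $0,1,A$ has the angles
$p_0=\arg A$ at $0$ and $p_1=-\arg(1-A)$ at $1$, so $p_0+p_1<\pi$. Put
$\chi_0=\arg G(A)$ and $\chi_1=-\arg G(1-A)$. For $0<\tau<\pi/2$ we have
$$
-p_1<\arg(1-A\sin^2\tau)<0<\arg(1-(1-A)\sin^2\tau)<p_0 .
$$
The integral defining $G$ therefore gives
\begin{equation}\label{ang}
p_0<\chi_0<p_0+\tfrac12p_1,\qquad p_1<\chi_1<p_1+\tfrac12p_0 .
\end{equation}
In particular $\chi_0,\chi_1\in(0,\pi)$ and $\chi_0+\chi_1<3\pi/2$.

If $A$ solves \eqref{BE2}, then $\chi_0=\pi/2-\phi$. Also $\chi_1=\phi$ for
$\phi>0$, and $\chi_1=\pi+\phi$ for $\phi<0$. The latter case would give
$\chi_0+\chi_1=3\pi/2$, so $\phi>0$. By \eqref{ang} both $p_0$ and $p_1$ are then
acute, that is, $0<\re A<1$. By conjugation, every solution satisfies \eqref{loc}.

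\emph{Uniqueness.} We argue as in the Noshiro--Warschawski univalence criterion.
In the strip $0<\re A<1$, both $K(A)$ and $K(1-A)$ lie in the open convex sector
$|\arg(\cdot)|<\pi/4$. Suppose that $A_1\ne A_2$ are solutions, and let $K_0$ and
$K_1$ be the mean values of $K(A)$ and $K(1-A)$ over $[A_1,A_2]$. They lie in the
same sector, so $\re(K_0/K_1)>0$. Since $G'=K/2$,
$$
\frac{K_0}{K_1}=-\frac{G(A_1)-G(A_2)}{G(1-A_1)-G(1-A_2)} .
$$
By \eqref{BE2} the right-hand side is purely imaginary, a contradiction.

\emph{Existence.} We may suppose $\phi>0$. Let $C$ be the point of the upper
half-plane with $p_0=\pi/2-\phi$ and $p_1=\phi$. The two functions in \eqref{BE2}
are continuous on the closed triangle with vertices $0,1,C$, and are non-negative
on $[0,1]$. By \eqref{ang}, the first is non-positive on $[0,C]$ and the second on
$[1,C]$. Regard the triangle as a quadrilateral with vertices $0,\frac12,1,C$.
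Then the first function has opposite signs on the opposite sides $[0,C]$ and
$[\frac12,1]$, and the second on the opposite sides $[1,C]$ and $[0,\frac12]$. By
the Poincar\'e--Miranda form of Brouwer's theorem, they have a common zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} F.~V.~Andreev and A.~V.~Kitaev, Connection formulae for asymptotics
of the fifth Painlev\'e transcendent on the real axis, Nonlinearity {\bf13}
(2000), 1801--1840.
\bibitem{Ber} M.~Bertola, Boutroux curves with external field: equilibrium
measures without a minimization problem, arXiv:0705.3062.
\bibitem{Bou} P.~Boutroux, Recherches sur les transcendantes de M.~Painlev\'e et
l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, Ann.
Sci. \'Ecole Norm. Sup. (3) {\bf30} (1913), 255--375.
\bibitem{EO} B.~Eynard and S.~Oukassi, Existence of Boutroux curves,
$g$-functions and spectral networks from Newton's polygon, arXiv:2411.11608.
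\bibitem{FIKN} A.~S.~Fokas, A.~R.~Its, A.~A.~Kapaev and V.~Yu.~Novokshenov,
{\it Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Math. Surveys
Monogr. 128, Amer. Math. Soc., 2006.
\bibitem{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, Wall-crossing, Hitchin
systems, and the WKB approximation, Adv. Math. {\bf234} (2013), 239--403.
\bibitem{IN} A.~R.~Its and V.~Yu.~Novokshenov, {\it The Isomonodromic Deformation
Method in the Theory of Painlev\'e Equations}, Lecture Notes in Math. 1191,
Springer, 1986.
\bibitem{JM} M.~Jimbo and T.~Miwa, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients. II, Phys. D {\bf2}
(1981), 407--448.
\bibitem{JL} N.~Joshi and E.~Liu, Asymptotic behaviours given by elliptic
functions in $P_{I}$--$P_{V}$, arXiv:1712.00191.
\bibitem{K1} A.~V.~Kitaev, The justification of asymptotic formulas that can be
obtained by the method of isomonodromic deformations, Zap. Nauchn. Sem. LOMI
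{\bf179} (1989), 101--109.
\bibitem{K2} A.~V.~Kitaev, Elliptic asymptotics of the first and the second
Painlev\'e transcendents, Russian Math. Surveys {\bf49} (1994), 81--150.
\bibitem{M} D.~Masoero, Poles of int\'egrale tritronqu\'ee and anharmonic
oscillators. A WKB approach, arXiv:0909.5537.
\bibitem{MB} D.~Masoero and V.~De Benedetti, Poles of int\'egrale tritronqu\'ee
and anharmonic oscillators. Asymptotic localization from WKB analysis,
arXiv:1002.1042.
\bibitem{O} F.~W.~J.~Olver, {\it Asymptotics and Special Functions}, Academic
Press, 1974.
\bibitem{S} S.~Shimomura, Elliptic asymptotic representation of the fifth
Painlev\'e transcendents, Kyushu J. Math. {\bf76} (2022), 43--99. We refer to the
corrected version, arXiv:2012.07321.
\bibitem{S2} S.~Shimomura, Two error bounds of the elliptic asymptotics for the
fifth Painlev\'e transcendents, arXiv:2307.01424.
\bibitem{S3} S.~Shimomura, Full characterisation of Painlev\'e V asymptotics and
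nonlinear monodromy-Stokes structure, arXiv:2509.01385.
\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, {\it A Course of Modern Analysis},
4th ed., Cambridge Univ. Press, 1927.
\bibitem{XXZ} J.~Xia, S.-X.~Xu and Y.-Q.~Zhao, Isomonodromy sets of accessory
parameters for Heun class equations, arXiv:2101.02864.
\end{thebibliography}
\end{document}
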